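\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On rigid Legendrian curves in projective space}
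\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct holomorphic Legendrian immersions into $\C\PP^3$ of compact Riemann surfaces of arbitrarily large genus which are birational onto their image, have multiple points, and can be moved only by the projective symplectic group. They are not limits of Legendrian embeddings, even if the complex structure of the source is allowed to vary. This answers in the negative a question of Alarc\'on, Forstneri\v{c} and L\'arusson. The same construction shows that every compact Riemann surface has a finite branched cover carrying a counterexample, and that the reduced moduli spaces of Legendrian immersions in $\C\PP^3$ contain every reduced singularity defined over $\Q$, up to smooth factors.
\end{abstract}

\maketitle

\section{Introduction}

The complex projective space $\PP^3$ carries the contact structure
\[ x_0\,dx_1-x_1\,dx_0+x_2\,dx_3-x_3\,dx_2=0, \]
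which is preserved by the ten-dimensional group $\Gamma=\mathrm{PSp}_4(\C)$. A holomorphic map from a Riemann surface to $\PP^3$ is called Legendrian if it is tangent to the contact planes. Such maps are the twistor lifts of superminimal surfaces in the four-sphere, and Bryant \cite{Br} proved that every compact Riemann surface admits a Legendrian embedding.

Since a curve in a threefold is not expected to meet itself, one may hope to remove the multiple points of a Legendrian immersion by a small Legendrian perturbation. On relatively compact subsets of open Riemann surfaces this is always possible \cite{AF}. For compact surfaces the question was raised by Alarc\'on, Forstneri\v{c} and L\'arusson in their work on Runge approximation \cite[Problem~3.8]{AFL}: \emph{if $M$ is a compact Riemann surface, can every holomorphic Legendrian immersion $M\to\PP^3$ be approximated by holomorphic Legendrian embeddings?} We show here that the answer is no.

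The first order Legendrian deformations of an immersion $f\colon M\to \PP^3$ are the sections of $L=f^*\Oh(2)$, and by a theorem of Merkulov \cite{Me} they are unobstructed if $H^1(M,L)=0$. It follows easily that multiple points can be removed when the degree of $f$ exceeds the genus of $M$, provided that $M$ may be deformed (Proposition~\ref{prop.positive}). Our examples lie in the opposite range.

For every sufficiently large even integer $N$ we give an explicit Legendrian immersion $f\colon M\to\PP^3$, birational onto its image, of genus and degree
\[ g=\frac{7N^2}{2}-4N+1,\qquad d=\frac{N^2}{2}+22N, \]
with $2N$ branches through each of the four coordinate points. \emph{Every Legendrian map close to $f$, defined on $M$ or on a small deformation of $M$, is a translate of $f$ by an element of $\Gamma$} (Theorem~\ref{thm.rigid}). The rigidity is not infinitesimal: the moduli space has dimension $10$ at $f$, while its Zariski tangent space has dimension $14$. The same curves are rigid as isotropic curves in $\PP^{2n+1}$ for every $n$.

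These curves are the simplest instance of a general construction. Starting from any irreducible plane curve with nodes and cusps, with equisingular deformation space $\sV$, we obtain a Legendrian immersion of a finite cover of its normalization. No small deformation of this immersion is injective, and its reduced deformation space is $\C^8\times \sV_{\red}$ (Theorem~\ref{thm.plane}). Hence every compact Riemann surface is covered by a counterexample. Together with a theorem of Vakil \cite{Va}, this also gives Murphy's law for the reduced moduli spaces of Legendrian immersions in $\PP^3$. For the flag threefold the analogous statement is essentially a reformulation of Vakil's theorem, by passing to conormal curves. Bryant's birational contact transformation does not carry it over to $\PP^3$, because it changes the line bundle $L$ and therefore the deformation space.

Two known devices enter the construction. One is the Horn--Kapranov parametrization \cite{Ka} of curves in a torus with birational logarithmic Gauss map. We use it to add many points at infinity to a Legendrian curve without changing its Gauss map. The other is the passage to a highly ramified abelian cover \cite{Pa}, whose deformations can be studied one character at a time, as is done for surfaces in \cite{BC,Va}. In our case four nontrivial characters always carry first order deformations which do not come from $\Gamma$, and the main point is to prove that these are obstructed. Near each point at infinity such a deformation agrees to high order with the flow of a quadratic Hamiltonian. Matching these flows at second order is an interpolation problem on the base curve with more conditions than it can satisfy.

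Section~\ref{sec.review} collects the deformation theory that we need. Sections~\ref{sec.kummer}, \ref{sec.first} and \ref{sec.obstructions} contain the construction and the computation of its deformations, and the last two sections contain the applications. All compact curves are connected, and all maps are holomorphic.

\bigskip
\section{Review of Legendrian deformations}\label{sec.review}

Consider on $\C^4$ the symplectic form
\[ \omega(x,v)=x_0v_1-x_1v_0+x_2v_3-x_3v_2 .\]
Let $f\colon M\to\PP^3$ be a map from a compact Riemann surface, and put $L=f^*\Oh(2)$. We denote by $x=x(\tau)$ a local lifting of $f$ to $\C^4\setminus\{0\}$, where $\tau$ is a local coordinate, and by $x'$ its derivative. Thus $f$ is a Legendrian immersion if and only if $x$ and $x'$ span a Lagrangian plane at every point.

The Lie algebra of $\Gamma$ is identified with the space of quadratic forms: the form $Q$ corresponds to the linear vector field $X_Q\in\mathfrak{sp}_4$ such that $\omega(x,X_Q(x))=Q(x)$. For instance
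\begin{equation}\label{eq.fields}
X_{x_0^2}=x_0\partial_1,\qquad X_{x_1^2}=-x_1\partial_0,\qquad
X_{x_2^2}=x_2\partial_3,\qquad X_{x_3^2}=-x_3\partial_2 .
\end{equation}

By a deformation of $f$ we mean a deformation of $M$ together with an extension of $f$ which is Legendrian along the fibres. A deformation over $\C[\eps]/(\eps^n)$ is locally given by a lifting $\mathbf{x}(\tau,\eps)=x+\eps\dot x+\cdots$ such that $\omega(\mathbf{x},\partial_\tau\mathbf{x})=0$. The first assertion of the next lemma is well known, cf.\ \cite{Me}.

\begin{lemma}\label{lem.first}
Let $f$ be a Legendrian immersion. The formula $\sigma=\omega(x,\dot x)$ identifies its first order deformations with $H^0(M,L)$, and the deformation induced by $X_Q$ corresponds to $Q(x)$. If $\sigma-Q(x)=O(\tau^N)$ at a point, then near that point
\[ \dot x=X_Q(x)+ax+bx'+O(\tau^{N-1}) \]
for some holomorphic functions $a,b$.
\end{lemma}

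\begin{proof}
A first order deformation of an immersion, with variable source, is a section of the normal bundle. Locally it is a vector $\dot x$ modulo $x$ and $x'$. It is Legendrian when $\omega(\dot x,x')+\omega(x,\dot x')=0$, and this is equivalent to the second of the equations
\[ \omega(x,\dot x)=\sigma,\qquad \omega(x',\dot x)=\tfrac12\sigma' .\]
Since $x,x'$ span a Lagrangian subbundle, the left hand sides are linear coordinates on the quotient by this subbundle. This gives the identification. The last assertion follows by applying the two equations to $\dot x-X_Q(x)$.
\end{proof}

By a \emph{Hamiltonian for $\sigma$} on an open set $M^\circ\subset M$ we mean the choice, for every point of $M^\circ$, of a germ $H$ of holomorphic section of $\Oh_{\PP^3}(2)$ at its image. We require that the germs at nearby points are continuations of each other and that $H(x)=\sigma$. We regard $H$ as a homogeneous function of degree two.

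\begin{lemma}\label{lem.second}
Consider a deformation of $f$ over $\C[\eps]/(\eps^3)$ with first order term $\sigma$, and let $H$ be a Hamiltonian for $\sigma$ on $M^\circ$. Then there is a section $\beta\in H^0(M^\circ,L)$ such that, in a neighbourhood of every point of $M$, the function $\beta+dH(\dot x)$ is the restriction to $M^\circ$ of a holomorphic function.
\end{lemma}

\begin{proof}
Define $\beta$ locally by
\[ \omega(\mathbf{x},\partial_\eps\mathbf{x})-H(\mathbf{x})\equiv\eps\beta \pmod{\eps^2}. \]
Any other local description of the deformation has the form $\lambda(\tau,\eps)\,\mathbf{x}(h(\tau,\eps),\eps)$. Since $\omega(\mathbf{x},\mathbf{x})=\omega(\mathbf{x},\partial_\tau\mathbf{x})=0$, under this change the left hand side is composed with $h$ and multiplied by $\lambda^2$. As it vanishes for $\eps=0$, its coefficient $\beta$ is a well defined section of $L$ on $M^\circ$. Finally, $\beta+dH(\dot x)$ is the coefficient of $\eps$ in $\omega(\mathbf{x},\partial_\eps\mathbf{x})$, which is holomorphic on the whole coordinate neighbourhood.
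\end{proof}

If $M$ has genus at least two, then $f$ has a universal deformation, whose base we denote by $\sL$. To obtain it, take the relative Douady space of maps from the Kuranishi family of $M$ to $\PP^3$, and then the closed subspace where the contact form vanishes along the fibres. We consider $\sL$ as a germ at $f$. Any representative contains all Legendrian maps $M\to\PP^3$ that are sufficiently close to $f$ in the uniform topology.

For comparison with our results, we record what happens in the nonspecial range.

\begin{proposition}\label{prop.positive}
A Legendrian immersion of genus $g$ and degree $d\ge g+1$ has arbitrarily small deformations which are embeddings. In particular every Legendrian immersion $\PP^1\to\PP^3$ is a limit of Legendrian embeddings.
\end{proposition}

\begin{proof}
By means of a tubular neighbourhood, embed $M$ in a contact threefold mapping to $\PP^3$ by a local isomorphism. Since $H^1(M,L)=0$, Merkulov's theorem \cite{Me} gives a deformation $f_t\colon M_t\to\PP^3$ over a ball $T$ whose tangent space at every $t$ maps isomorphically onto $H^0(M_t,L_t)$. The triples $(t,p,q)$ with $p\ne q$ and $f_t(p)=f_t(q)$ form an analytic set, which is proper over $T$ because the maps $f_t$ are immersions. If it surjects onto $T$, it has a local section near some point $t$. Differentiating $f_t(p(t))=f_t(q(t))$ and applying the contact form, we find $\sigma(p)=\sigma(q)$ for all $\sigma\in H^0(M_t,L_t)$. This is impossible, since $L_t$ has degree $2d\ge 2g+1$ and is therefore very ample.
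\end{proof}

\bigskip
\section{Kummer coverings and Legendrian immersions}\label{sec.kummer}

For $v=(m,n)\in\Z^2$ we write $|v|=|m|+|n|$.

\begin{definition}\label{def.seed}
A \emph{seed} $(C,A,B,\zeta)$ consists of a compact Riemann surface $C$, two nonzero meromorphic functions $A,B$ and a nonconstant map $\zeta\colon C\to\PP^1$. Let $D$ be the set of zeros and poles of $A$ and $B$, and put $v_P=(\ord_PA,\ord_PB)$ for $P\in D$. We require that:
\begin{enumerate}
\item $\dlog A+\zeta\dlog B=0$;
\item $(A,B,\zeta)\colon C\setminus D\to(\C^*)^2\times\PP^1$ is an immersion;
\item for every $P\in D$, one coordinate of $v_P$ is $\pm1$ and the other has absolute value at least $2$;
\item $\zeta$ is unramified at the points of $D$ and of $\zeta^{-1}(\pm1)$.
\end{enumerate}
We denote by $g_C$ the genus of $C$ and by $\delta$ the degree of $\zeta$.
\end{definition}

Notice that $\sum_{P\in D}v_P=0$. If $v_P=(m,n)$, then (1) gives $\zeta(P)=-m/n$, and so $\zeta(P)\neq\pm1$.

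\begin{example}\label{ex.trivial}
The \emph{trivial seed} is $C=\PP^1$, $A=B=1$, with $\zeta$ the identity.
\end{example}

For an integer $k\ge4$ let
\[ \Xi_k=\{(k,1),\ (k+1,-1),\ (-k,1),\ (-k-1,-1)\}, \]
and let $\Xi_k'$ be obtained from $\Xi_k$ by exchanging the two coordinates. Each of these two sets has sum zero, contains a basis of $\Z^2$, and has exactly one element in every open quadrant. Consider the Horn--Kapranov functions
\begin{equation}\label{eq.horn}
A_k(\zeta)=\prod_{(m,n)\in\Xi_k\cup\Xi'_k}(m+n\zeta)^m,\qquad
B_k(\zeta)=\prod_{(m,n)\in\Xi_k\cup\Xi'_k}(m+n\zeta)^n .
\end{equation}
They are finite and nonzero at infinity, and their zeros and poles are the eight points $\pm k^{\pm1}$, $\pm(k+1)^{\pm1}$. Moreover
\[ \dlog A_k+\zeta\dlog B_k=\sum_{(m,n)} d(m+n\zeta)=0 .\]

\begin{lemma}\label{lem.enlarge}
Let $(C,A,B,\zeta)$ be a seed. Assume that none of the eight points above is a critical value of $\zeta$ or belongs to $\zeta(D)$. Then $(C,A\cdot A_k(\zeta),B\cdot B_k(\zeta),\zeta)$ is a seed. Its set $D$ is obtained from the old one by adding, for every $v\in\Xi_k\cup\Xi_k'$, exactly $\delta$ points $P$ with $v_P=v$.
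\end{lemma}

\begin{proof}
Condition (1) is additive. Condition (2) is preserved because multiplication by $(A_k(\zeta),B_k(\zeta))$ is an automorphism of $(\C^*)^2\times\PP^1$ away from the eight points. The remaining assertions follow from the assumption on $k$.
\end{proof}

We call the new seed an \emph{enlargement} of the old one. The assumption of the lemma holds for all large $k$. A seed is called \emph{saturated} if it is obtained from some seed by $g_C+1$ successive enlargements.

\smallskip
From now on $(C,A,B,\zeta)$ is a saturated seed and $N$ is an even integer, sufficiently large in terms of the seed; in particular $N>3\sum_{P\in D}|v_P|$. Put
\[ w=\frac{1+\zeta}{1-\zeta},\qquad W=w^*\Oh_{\PP^1}(1), \]
and let $y,z\in H^0(C,W)$ be sections without common zeros such that $w=y/z$. Let $\phi\colon M\to C$ be the compact Riemann surface obtained by adjoining two functions $U,V$ with
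\begin{equation}\label{eq.cover}
U^N=w^{N/2}A,\qquad V^N=w^{N/2}B .
\end{equation}
The vectors $v_P$ generate $\Z^2$ and $w$ is a unit on $D$. Hence, by Kummer theory, $M$ is connected and $\phi$ is Galois with group $G=\mu_N\times\mu_N$.

Over a point $P\in D$ with $v_P=(m,n)$ there is a set $Z_P$ of $N$ points, each of ramification index $N$, at which $\ord U=m$ and $\ord V=n$. Over $w=0$ and $w=\infty$ the ramification index is $2$, and elsewhere $\phi$ is unramified. Since $D$ has at least eight points, $M$ has genus at least two. Define
\begin{equation}\label{eq.map}
f\colon M\to\PP^3,\qquad f=[x_0:x_1:x_2:x_3]=[\,w:UV:V:U\,].
\end{equation}
Thus
\begin{equation}\label{eq.inverse}
w=\frac{x_0x_1}{x_2x_3},\qquad U=\frac{x_1}{x_2},\qquad V=\frac{x_1}{x_3}.
\end{equation}
The map $f$ is $G$-equivariant, where $(a,b)\in G$ acts on $\PP^3$ as $\operatorname{diag}(1,ab,b,a)\in\Gamma$.

\begin{proposition}\label{prop.immersion}
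The map $f$ is a Legendrian immersion. For every $P\in D$, the $N$ points of $Z_P$ are mapped to a single coordinate point, determined by the quadrant containing $v_P$. Moreover
\begin{equation}\label{eq.L}
L\simeq\phi^*W\otimes\Oh_M\Bigl(\sum_{P\in D}|v_P|\,Z_P\Bigr),
\end{equation}
with $y$ and $z$ corresponding to $x_0x_1$ and $x_2x_3$.
\end{proposition}

\begin{proof}
The pull-back of the contact form is
\begin{align*}
UV\Bigl(w\dlog\frac{UV}{w}+\dlog\frac UV\Bigr)
&=\frac{UV}{N}\Bigl(w\dlog(AB)+\dlog\frac AB\Bigr)\\
&=\frac{2UV}{N(1-\zeta)}\,(\dlog A+\zeta\dlog B)=0 .
\end{align*}
Away from the ramification points of $\phi$ no coordinate $x_j$ vanishes. There $f$ is an immersion by \eqref{eq.cover}, \eqref{eq.inverse} and Definition~\ref{def.seed}(2).

Over $w=0$ the vanishing orders of $(x_0,\dots,x_3)$ are $(1,1,0,0)$, and over $w=\infty$ they are $(0,0,1,1)$. At a point of $Z_P$ the four functions in \eqref{eq.map} have orders $(0,m+n,n,m)$. After subtracting the minimum, these become a permutation of $0,|m|,|n|,|m|+|n|$, and the position of the unique zero is determined by the signs of $m$ and $n$. In all cases some coordinate vanishes to order exactly one, so $f$ is an immersion.

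Finally, the sections $x_0x_1$ and $x_2x_3$ of $L$ have ratio $w$, and by the above computation their common zero divisor is $\sum|v_P|Z_P$.
\end{proof}

\bigskip
\section{First order deformations}\label{sec.first}

We let $G$ act on $L$ in such a way that $y$ and $z$ are invariant. This is the action on the quotient of $f^*T\PP^3$ by the contact distribution, so it corresponds to the natural action on first order deformations. For $\chi=(\xi,\eta)\in\Z^2$ put
\[ e_\chi=U^\xi V^\eta w^{-\lfloor(\xi+\eta)/2\rfloor}. \]
We say that a meromorphic section of $L$ has \emph{type} $\chi$ if it transforms under $G$ like $e_\chi$. This depends only on $\chi$ modulo $N$. The sections of type $\chi$ are the products $s\,e_\chi$, with $s$ a meromorphic section of $W$.

By \eqref{eq.L}, the order of $s\,e_\chi$ at a point of $Z_P$ is
\begin{equation}\label{eq.order}
N\ord_Ps+|v_P|+\langle\chi,v_P\rangle .
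\end{equation}
It is nonnegative if and only if $\ord_Ps\ge\kappa_{v_P}(\chi)$, where
\[ \kappa_v(\chi)=\left\lceil-\frac{|v|+\langle\chi,v\rangle}{N}\right\rceil .\]
Denote by $\square$ the set $\{-1,0,1\}^2$.

\begin{lemma}\label{lem.lattice}
\begin{enumerate}
\item For a finite family of vectors $v$ with $\sum v=0$ and $\sum|v|<N$, the integer $\sum\kappa_v(\chi)$ is nonnegative and depends only on $\chi$ modulo $N$.
\item If $N$ is large in terms of $k$, and $\chi$ is not congruent modulo $N$ to an element of $\square$, then $\sum_{v\in\Xi_k\cup\Xi_k'}\kappa_v(\chi)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum\kappa_v(\chi)\ge-\sum|v|/N>-1$ and $\kappa_v(\chi+N\chi')=\kappa_v(\chi)-\langle\chi',v\rangle$. This proves the first item.

For the second item, suppose that the sum is at most one. By the first item, one of the sums over $\Xi_k$ and $\Xi'_k$ is zero; by symmetry we may assume it is the former. The integers $N\kappa_v(\chi)+|v|+\langle\chi,v\rangle$, for $v\in\Xi_k$, are then nonnegative with sum $4k+6$. Changing $\chi$ modulo $N$, we can arrange that $\kappa_v(\chi)=0$ for the two vectors of a basis of $\Z^2$ contained in $\Xi_k$. Then $\chi$ is bounded in terms of $k$ alone. For large $N$ it follows that, for every $v\in\Xi_k\cup\Xi'_k$, the number $\kappa_v(\chi)$ is $1$ if $\langle\chi,v\rangle<-|v|$ and is $0$ otherwise.

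It remains to find two vectors satisfying this inequality. Since $\chi\notin\square$ and $\Xi_k\cup\Xi_k'$ is symmetric in the two coordinates, we may assume $|\xi|\ge2$. If $\eta\ne0$, take the two vectors in the quadrant opposite to $\chi$, for which $-\langle\chi,v\rangle=|m||\xi|+|n||\eta|>|v|$. If $\eta=0$, take the two vectors of $\Xi_k$ with $m\xi<0$, for which $-\langle\chi,v\rangle\ge2|m|>|v|$. In both cases the sum is at least two, a contradiction.
\end{proof}

Put
\[ p=\frac{x_1}{x_0}=e_{(1,1)},\qquad q=\frac{x_3}{x_2}=e_{(1,-1)}, \]
so that $x_0^2=y/p$, $x_1^2=yp$, $x_2^2=z/q$ and $x_3^2=zq$. We denote by $\chi_j$ the type of $x_j^2$. The vectors $\chi_0,\dots,\chi_3$ are the four corners of $\square$.

\begin{proposition}\label{prop.tangent}
The decomposition of $H^0(M,L)$ into types is
\[ H^0(M,L)=\bigoplus_{u\in\{1,\,p^{\pm1},\,q^{\pm1}\}}H^0(C,W)\,u\ \oplus
\bigoplus_{\substack{i=0,1\\ j=2,3}}\C\,x_ix_j .\]
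In particular the ten quadratic monomials in $x_0,\dots,x_3$ are linearly independent on $M$.
\end{proposition}

\begin{proof}
If $\xi+\eta$ is even, then $e_\chi$ is a unit outside $\phi^{-1}(D)$. If $\xi+\eta$ is odd, then outside $\phi^{-1}(D)$ it has simple zeros over $w=0$, simple poles over $w=\infty$, and is a unit elsewhere. Since $\phi$ has ramification index two at these points, $s\,e_\chi$ is holomorphic if and only if
\[ s\in H^0\Bigl(C,W\bigl(-\textstyle\sum_{P\in D}\kappa_{v_P}(\chi)P\bigr)\Bigr) \]
and, in the odd case, $s$ vanishes on the zeros of $z$.

The family $(v_P)_{P\in D}$ is the union of $\delta$ copies of some $\Xi_k\cup\Xi'_k$ and of a family with sum zero. If $\chi$ is not congruent to an element of $\square$, then by Lemma~\ref{lem.lattice} the above line bundle has degree at most $\delta-2\delta<0$, and $s=0$.

If $\chi\in\square$, then $0\le|v_P|+\langle\chi,v_P\rangle<N$, so $\kappa_{v_P}(\chi)=0$ for all $P$. For the five even elements of $\square$ we obtain $s\in H^0(C,W)$, and for the four odd ones $s\in\C z$. The latter four are the types of $x_0x_2$, $x_0x_3$, $x_1x_2$ and $x_1x_3$.
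\end{proof}

\begin{corollary}\label{cor.normal}
We have $h^0(M,f^*\Oh(1))=4$.
\end{corollary}

\begin{proof}
Let $G$ act on $f^*\Oh(1)$ fixing $x_0$, and let $s\neq 0$ be an eigenvector, with $s/x_0$ transforming like $e_\chi$. The sections $sx_j$ have types $\chi+\{-1,0\}^2$, which must all lie in $\square$ modulo $N$. Hence $\chi\in\{0,1\}^2$ modulo $N$, that is, $s$ has the same character as some $x_i$. Choose $j$ such that $x_ix_j$ has odd type. By Proposition~\ref{prop.tangent}, $sx_j$ is a scalar multiple of $x_ix_j$, and so $s\in\C x_i$.
\end{proof}

\bigskip
\section{Obstructions}\label{sec.obstructions}

Since $h^0(C,W)\ge2$, each of the types $\chi_0,\dots,\chi_3$ contains first order deformations which are not induced by $\Gamma$. We now prove that all of them are obstructed.

\begin{proposition}\label{prop.obstruction}
Let $\sigma\in H^0(M,L)$ have type $\chi_j$. If $\sigma$ extends to a deformation over $\C[\eps]/(\eps^3)$, then $\sigma\in\C x_j^2$.
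\end{proposition}

\begin{proof}
Assume first that $j=1$. By Proposition~\ref{prop.tangent} we can write $\sigma=\rho\,x_1^2$, where $\rho$ is a meromorphic function on $C$ with at most simple poles on $w=0$ and no other poles. We have to show that $\rho$ is constant.

Put $\rho_w=d\rho/dw$, and let $R$ be the ramification divisor of $w\colon C\to\PP^1$. It has degree $2g_C-2+2\delta$ and is disjoint from $D$ and from $w^{-1}\{0,\infty\}$. Let $M^\circ$ be the complement of the preimages of these three sets. Near every point of $M^\circ$ we may express $\rho$ as a function of $w$. By \eqref{eq.inverse},
\[ H=\rho\Bigl(\frac{x_0x_1}{x_2x_3}\Bigr)x_1^2 \]
is then a Hamiltonian for $\sigma$ on $M^\circ$. Let $\beta$ be the section given by Lemma~\ref{lem.second}. We have
\begin{equation}\label{eq.dH}
dH(\dot x)=2\rho\,x_1\dot x_1+w\rho_w\,x_1^2\,\ell(\dot x),\qquad
\ell(\dot x)=\frac{\dot x_0}{x_0}+\frac{\dot x_1}{x_1}-\frac{\dot x_2}{x_2}-\frac{\dot x_3}{x_3}.
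\end{equation}
Thus $\beta$ is meromorphic on $M$, and we can estimate its poles.

\smallskip
1) \emph{Over $R$.} The functions $x_i$ and $w$ are units and $\rho$ is holomorphic. Hence the poles of $\beta$ are bounded by $\phi^*R$.

2) \emph{Over $w=0$ and $w=\infty$.} Over $w=0$ the functions $\rho$ and $w\rho_w$ are $O(\tau^{-2})$, while $x_1=O(\tau)$ and $\ell(\dot x)=O(\tau^{-1})$. Over $w=\infty$ the functions $\rho$ and $w\rho_w$ are holomorphic, and again $\ell(\dot x)=O(\tau^{-1})$. In both cases $\beta$ has at most simple poles.

3) \emph{On $Z_P$, for $P\in D$.} Here $\rho$ and $w\rho_w$ are holomorphic, and $\rho-\rho(P)=O(\tau^N)$. Lemma~\ref{lem.first}, applied to $Q=\rho(P)x_1^2$, and \eqref{eq.fields} give
\[ \dot x=-\rho(P)\,x_1\partial_0+ax+bx'+O(\tau^{N-1}). \]
We have $\ell(x)=0$, and $\ell(x')=w'/w$ is holomorphic. The error term also contributes a holomorphic function to $\ell(\dot x)$, since every $x_i$ has order at most $|v_P|<N$. Therefore $\ell(\dot x)+\rho(P)p$ is holomorphic, and by \eqref{eq.dH} so is $\beta-\rho(P)\,w\rho_w\,yp^2$. As $yp^2$ has order at least $-|v_P|$, we may replace $\rho(P)$ by $\rho$. Hence
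\[ \beta-w\rho\rho_w\,yp^2\quad\text{is holomorphic at every point of }Z_P .\]

\smallskip
These three statements concern entire fibres of $\phi$, and $w\rho\rho_w\,yp^2$ has type $(2,2)$. So they remain true when $\beta$ is replaced by its component of type $(2,2)$. Write this component as $s_0p^2$, with $s_0$ a meromorphic section of $W$, and put
\[ s=s_0-w\rho\rho_w\,y .\]
Over $w=0$ and $w=\infty$ the order of $s_0p^2$ is even, so by 2) the section $s_0$ is holomorphic there. The section $w\rho\rho_w\,y$ has at most simple poles on $w=0$, and its other poles are bounded by $R$.

At $P\in D$, with $v_P=(m,n)$, statement 3) and \eqref{eq.order} give
\[ N\ord_Ps+|v_P|+2(m+n)\ge0 .\]
Since $3|v_P|<N$, the section $s$ is holomorphic at $P$, and it vanishes at $P$ whenever
\begin{equation}\label{eq.negative}
|v_P|+2(m+n)<0 .
\end{equation}
Altogether $s$ is a holomorphic section of $W(R+\operatorname{div}y)$, a line bundle of degree $4\delta+2g_C-2$.

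Since $k\ge4$, every vector of $\Xi_k\cup\Xi_k'$ satisfies $2|m\pm n|>|m|+|n|$. Moreover each of the functions $m+n$ and $m-n$ is negative on four of these vectors and positive on the other four. As the seed is saturated, \eqref{eq.negative} holds for at least $4\delta(g_C+1)$ points of $D$. This number exceeds $4\delta+2g_C-2$, and so $s=0$.

It follows that $w\rho\rho_w\,y=s_0$ is holomorphic on $w=0$. But at a simple pole of $\rho$ this section has order $1-1-2+1=-1$. Hence $\rho$ has no poles and is constant.

For $j=0$ the argument is the same, with $x_1$, $p$ and $m+n$ replaced by $x_0$, $1/p$ and $-(m+n)$. For $j=2,3$ one exchanges the pairs $(x_0,x_1)$ and $(x_2,x_3)$, so that $w$, $y$, $p$ and $m+n$ are replaced by $1/w$, $z$, $q$ and $m-n$. The signs in \eqref{eq.fields} play no role.
\end{proof}

By universality, $G$ acts on $\sL$ and on the universal family. The fixed subspace $\sL^G$ parametrizes the \emph{equivariant} deformations, that is, those for which the action of $G$ extends to the fibres and the map to $\PP^3$ remains equivariant.

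\begin{theorem}\label{thm.structure}
Every point of $\sL$ close to $f$ is the translate of a point of $\sL^G$ by an element of $\Gamma$, and
\[ \sL_{\red}\simeq(\C^8,0)\times(\sL^G)_{\red}. \]
The germ $\sL$ is not reduced. If $h^0(C,W)=2$, then $\sL_{\red}$ is the germ of the $\Gamma$-orbit of $f$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.first} and Proposition~\ref{prop.tangent}, the tangent space of $\sL$ has a $G$-invariant decomposition
\[ H^0(M,L)=\mathfrak{sp}_4\oplus E,\qquad E=E^G\oplus E_0\oplus E_1\oplus E_2\oplus E_3 .\]
Here $\mathfrak{sp}_4$ is the tangent space to the orbit, and $E_j$ is a complement of $\C x_j^2$ in the space of sections of type $\chi_j$. Thus $\dim E^G=h^0(W)-2$ and $\dim E_j=h^0(W)-1>0$.

By averaging, choose a $G$-equivariant map of germs $\psi\colon\sL\to(\mathfrak{sp}_4,0)$ whose differential is the projection along $E$, and let $S=\psi^{-1}(0)$. By the implicit function theorem, the equation $\psi(\gamma^{-1}b)=0$ has a unique solution $\gamma\in\Gamma$ near the identity, depending holomorphically on $b\in\sL$. Hence the action gives an isomorphism
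\[ (\Gamma,1)\times S\simeq\sL, \]
which is equivariant when $G$ acts on $\Gamma$ by conjugation.

Embed $S$ equivariantly in its tangent space $E$. Its ideal $I$ is $G$-invariant and is contained in the square of the maximal ideal. We write points of $E$ as $(t,u)$, with $t\in E^G$ and $u=(u_0,\dots,u_3)$, $u_j\in E_j$.

Let $0\ne\sigma\in E_j$. By Proposition~\ref{prop.obstruction}, the map $\eps\mapsto\eps\sigma$ does not factor through $S$ modulo $\eps^3$. So there is $F\in I$ whose quadratic part does not vanish at $\sigma$. Projecting $F$, we may assume that it has the same character as the quadratic forms on $E_j$. Modulo $N$, the vector $2\chi_j$ is different from $0$, from every $\chi_i$, and from every sum $\chi_i+\chi_l$ with $(i,l)\ne(j,j)$. Therefore
\[ F(t,u)=F_2(u_j)+O\bigl(\|u\|^2(\|t\|+\|u\|)\bigr), \]
where $F_2$ is a quadratic form with $F_2(\sigma)\neq0$.

By compactness of the unit spheres of the spaces $E_j$, there are finitely many such functions $F$, and constants $c,c'>0$, such that
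\[ \sum_F|F(t,u)|\ge c\|u\|^2-c'\|u\|^2(\|t\|+\|u\|) \]
near the origin. Hence $u=0$ at every point of $S$ near the origin, that is, $S_{\red}\subset E^G$.

The Lie algebra of the centralizer $\Gamma^G$ is spanned by $x_0x_1$ and $x_2x_3$. So we have $(\sL^G)_{\red}\simeq(\Gamma^G,1)\times S_{\red}$ with $\dim\Gamma^G=2$, and the first two assertions follow. The germ $S$ is not reduced because $E\ne E^G$. If $h^0(W)=2$, then $E^G=0$ and $S_{\red}$ is a point.
\end{proof}

\begin{lemma}\label{lem.persist}
Consider an equivariant deformation of $f$. Every ramification point of $\phi$ extends to a section of the family, fixed by its stabilizer. Near this section, each $x_j$ is a unit times a power of the local equation of the section, with the same exponent as on $M$. The $x_j$ have no other zeros.
\end{lemma}

\begin{proof}
The stabilizer is cyclic, of order $e=N$ or $e=2$. Choose a coordinate $\tau$ along the fibres which linearizes its action; the section is $\tau=0$. Let $x_i$ be a coordinate which does not vanish at the point, and let $o_j$ be the order of $x_j$ on $M$. By the proof of Proposition~\ref{prop.immersion} we have $0\le o_j<e$. The function $x_j/x_i$ transforms under the stabilizer like $\tau^{o_j}$, and hence is divisible by $\tau^{o_j}$. The quotient is a unit, because it is a unit on $M$. The last assertion holds on $M$, and so it holds on nearby fibres by compactness.
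\end{proof}

\begin{corollary}\label{cor.noninjective}
Every Legendrian map close to $f$, defined on $M$ or on a small deformation of $M$, sends at least $N$ distinct points to a single point of $\PP^3$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.structure} we may assume that the map is an equivariant deformation of $f$. By Lemma~\ref{lem.persist} and Proposition~\ref{prop.immersion}, the $N$ sections through the points of $Z_P$ are mapped to the same coordinate point.
\end{proof}

\bigskip
\section{Rigid Legendrian curves}\label{sec.rigid}

The trivial seed has genus zero, so a single enlargement makes it saturated. We take $k=4$. Explicitly, $M$ is the Riemann surface of
\[ U^N=\Bigl(\frac{1+\zeta}{1-\zeta}\Bigr)^{N/2}A_4(\zeta),\qquad
V^N=\Bigl(\frac{1+\zeta}{1-\zeta}\Bigr)^{N/2}B_4(\zeta), \]
with $A_4,B_4$ as in \eqref{eq.horn}, and $f$ is given by \eqref{eq.map}.

\begin{theorem}\label{thm.rigid}
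For every sufficiently large even $N$, the map $f\colon M\to\PP^3$ just defined is a Legendrian immersion of genus $7N^2/2-4N+1$ and degree $N^2/2+22N$, with the following properties:
\begin{enumerate}
\item it is birational onto its image, and each coordinate point has exactly $2N$ preimages;
\item every Legendrian map close to $f$, defined on $M$ or on a small deformation of $M$, is equal to $\gamma\circ f$ for some $\gamma\in\Gamma$, up to an isomorphism of the source;
\item its deformation space has dimension $10$ and embedding dimension $14$.
\end{enumerate}
In particular $f$ cannot be approximated by Legendrian embeddings.
\end{theorem}

\begin{proof}
The cover $\phi\colon M\to\PP^1$ has degree $N^2$, with eight branch points of index $N$ and two of index $2$. Hence
\[ 2g-2=-2N^2+8N(N-1)+N^2=7N^2-8N .\]
Since $\sum_P|v_P|=44$, formula \eqref{eq.L} gives $\deg L=N^2+44N$.

The functions $w,U,V$ generate the function field of $M$, so $f$ is birational by \eqref{eq.inverse}. Each open quadrant contains two of the vectors $v_P$. Outside the sets $Z_P$ at least two coordinates are nonzero. Thus (1) follows from Proposition~\ref{prop.immersion}.

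Finally $W=\Oh_{\PP^1}(1)$ has a two-dimensional space of sections. So (2) and (3) follow from Theorem~\ref{thm.structure} and Proposition~\ref{prop.tangent}.
\end{proof}

Enlarging the ambient space does not help. Consider $\C^4$ as a symplectic subspace of $\C^{2n+2}$, and call a map to $\PP^{2n+1}$ isotropic if it is tangent to the contact distribution.

\begin{corollary}\label{cor.higher}
Let $f$ be as in Theorem~\ref{thm.rigid}, and let $n\ge1$. Every isotropic map to $\PP^{2n+1}$ close to $f$, defined on $M$ or on a small deformation of $M$, is a translate of $f$ by an element of $\mathrm{PSp}_{2n+2}(\C)$, up to an isomorphism of the source. In particular it is not an embedding.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor.normal} and semicontinuity, the image of such a map spans a linear space of dimension at most three. This space contains four points close to four independent points of $f(M)$. So it has dimension three and is close to the original $\PP^3$. The symplectic subspaces form an open orbit in the Grassmannian, and therefore an element close to the identity carries it to $\PP^3$. Now apply Theorem~\ref{thm.rigid}.
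\end{proof}

\bigskip
\section{Relation with plane curves with nodes and cusps}\label{sec.plane}

Let $\Delta\subset\PP^2$ be an irreducible curve whose only singularities are nodes and ordinary cusps, and let $\nu\colon C\to\Delta$ be its normalization. We denote by $\sV$ the germ at $\Delta$ of the space of its equisingular, that is locally trivial, deformations in $\PP^2$; see \cite{Wa}.

We first associate a seed with $\Delta$. Choose general homogeneous coordinates $X_0,X_1,X_2$. The sides of the coordinate triangle then meet $\Delta$ transversally, at smooth points different from the vertices, and the tangent line at such a point does not pass through the opposite vertex. On $C$ consider
\[ \alpha_0=\dlog(X_0/X_2),\qquad\alpha_1=\dlog(X_1/X_2),\qquad\lambda=\alpha_1/\alpha_0 .\]
The logarithmic Gauss map $\lambda$ takes the values $0,\infty,1$ on the three sides, so it is nonconstant. It is unramified at these points, by the condition on the tangent lines. It is also unramified over the cusps, as one sees from the local model $(\tau^2,\tau^3)$. For an integer $l\ge2$ put
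\begin{equation}\label{eq.planeseed}
A=\frac{X_0^{\,l+1}}{X_1^{\,l}X_2},\qquad B=\frac{X_0X_1}{X_2^2},\qquad
\zeta=-\frac{\dlog A}{\dlog B}=\frac{l\lambda-l-1}{\lambda+1}.
\end{equation}
The vectors $v_P$ are $(l+1,1)$, $(-l,1)$ and $(-1,-2)$. The map $(A,B)$ is an isogeny of degree $2l+1$ from the torus of $\PP^2$ to $(\C^*)^2$. The values $\zeta=1$ and $\zeta=-1$ correspond to $\lambda=(l+2)/(l-1)$ and $\lambda=l/(l+1)$, which are regular values of $\lambda$ if $l$ is large. For such $l$, \eqref{eq.planeseed} defines a seed.

\begin{theorem}\label{thm.plane}
For every irreducible plane curve $\Delta$ with nodes and ordinary cusps, there are a finite abelian branched cover $M$ of its normalization and a Legendrian immersion $f\colon M\to\PP^3$ such that no small deformation of $f$ is injective and
\[ \sL_{\red}\simeq(\C^8,0)\times\sV_{\red}. \]
\end{theorem}

\begin{proof}
Enlarge the seed \eqref{eq.planeseed} $g_C+1$ times, and let $f$ be the immersion of Section~\ref{sec.kummer}. By Theorem~\ref{thm.structure} and Corollary~\ref{cor.noninjective}, it suffices to prove that $(\sL^G)_{\red}\simeq\sV_{\red}$. We show that these two germs represent the same functor on reduced germs $T$.

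By a deformation of a seed over $T$ we mean the following data: a deformation $\sC\to T$ of $C$; sections through the points of $D$; and extensions of $A$, $B$ and $\zeta\colon\sC\to\PP^1$ satisfying Definition~\ref{def.seed}(1) along the fibres. We require that $A$ and $B$ are units away from the sections, and that near the section through $P$ they are units times powers of its local equation, with exponents $v_P$. We now give three natural bijections on isomorphism classes.

\smallskip
1) \emph{Equivariant deformations of $f$ correspond to deformations of the saturated seed.} Given a deformation of the seed, the branch locus of \eqref{eq.cover} consists of disjoint sections, with constant local monodromy. So \eqref{eq.cover} and \eqref{eq.map} define a smooth family of covers and an equivariant Legendrian map. Conversely, given an equivariant deformation, let $\sC$ be its quotient by $G$, and define $w,U,V,A,B$ by \eqref{eq.inverse} and \eqref{eq.cover}. The functions $w,A,B$ descend to $\sC$, and they have the required local form by Lemma~\ref{lem.persist}. Condition (1) holds by the computation in Proposition~\ref{prop.immersion}.

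2) \emph{Deformations of a seed correspond to deformations of its enlargement.} In one direction we multiply by $A_k(\zeta)$ and $B_k(\zeta)$. In the other direction, condition (1) forces $\zeta=-m/n$ along the section through a point $P$ with $v_P=(m,n)$. So the sections through the new points are exactly the fibres of $\zeta$ over the eight zeros and poles of $A_k,B_k$, and we can divide by $A_k(\zeta)$ and $B_k(\zeta)$.

3) \emph{Deformations of the seed \eqref{eq.planeseed} correspond to equisingular deformations of $\Delta$.} An equisingular deformation has a simultaneous normalization, on which $\lambda$ is a holomorphic map to $\PP^1$. Hence \eqref{eq.planeseed} defines a deformation of the seed.

Conversely, take a deformation of the seed. The complement of the sections is topologically trivial over $T$, so $(A,B)$ has a unique lifting through the isogeny which extends $\nu$. The $(2l+1)$-th powers of $X_0/X_2$ and $X_1/X_2$ are monomials in $A,B$. Thus the lifting extends across the sections to a map $\sC\to\PP^2$. Near the preimage of a cusp, one of the relative forms $\alpha_0,\alpha_1$ has a simple zero along a section. The other is a holomorphic multiple of it, because $\lambda$ is a holomorphic map to $\PP^1$. So the cusp persists along a section. The nodes persist because they are transversal intersections of two branches. Since nodes and ordinary cusps have no moduli, the image is a locally trivial deformation of $\Delta$, with simultaneous normalization $\sC$.
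\end{proof}

\begin{corollary}\label{cor.cover}
Every compact Riemann surface has a finite branched cover $M$ with a Legendrian immersion $M\to\PP^3$ which cannot be approximated by Legendrian embeddings.
\end{corollary}

\begin{proof}
Every compact Riemann surface is the normalization of a nodal plane curve.
\end{proof}

\begin{corollary}\label{cor.murphy}
Let $Y$ be a reduced scheme of finite type over $\Q$ and let $y_0\in Y(\Q)$. Then there is a Legendrian immersion of a compact Riemann surface in $\PP^3$ whose reduced deformation space is isomorphic, up to smooth factors, to the complex analytic germ of $Y$ at $y_0$.
\end{corollary}

\begin{proof}
By \cite[Theorem~1.1]{Va}, every singularity of finite type over $\Z$ occurs, up to smooth equivalence, on a space $\sV$ of plane curves with nodes and cusps. The curves used there are branch curves of generic projections of smooth surfaces, and they are irreducible. Now apply Theorem~\ref{thm.plane}.
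\end{proof}

\begin{remark}
Corollary~\ref{cor.murphy} concerns only the reduced structure: by Theorem~\ref{thm.structure}, the deformation spaces produced by our construction always contain nilpotents. We also do not determine the compact Riemann surfaces on which every Legendrian immersion is a limit of embeddings. By Proposition~\ref{prop.positive}, $\PP^1$ is one of them.
\end{remark}

\end{document}
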